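\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\HH}{\mathcal{H}}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\conv}{conv}

\title[$\gamma$-vectors and sums of squares]
{$\gamma$-vectors of generalized permutohedra\\ and sums of squares}
\author{Claude}
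\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This paper proves Gal's conjecture for every flag simple generalized
permutohedron in which each vertex poset has an element comparable to all
the others.  The class contains all flag nestohedra, and also polytopes that
cannot be obtained from a cube by truncating faces of codimension two.

The proof rests on a general criterion.  If minus the square of an ample class
is a sum of squares in the cohomology ring of a simple polytope, then the dual
sphere and all of its equators have nonnegative $\gamma$-vectors.
The criterion also settles Gal's conjecture for all simplicial hyperplane
arrangements and for simple quotientopes.

Along the way we show that the Singer conjecture for right-angled Coxeter
groups implies Gal's conjecture.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
\label{sec:intro}

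The $h$-polynomial of a simple $d$-dimensional polytope can be written uniquely as
$\sum_k \gamma_k\, t^k(1+t)^{d-2k}$.  Gal~\cite{Gal} conjectured that all
$\gamma_k$ are nonnegative when the dual simplicial complex is flag, that is,
when its minimal nonfaces have two elements.  He made the same conjecture for all flag
homology spheres.  Postnikov, Reiner, and Williams studied it for simple generalized
permutohedra, and proved it for chordal nestohedra by means of a descent
formula~\cite[Theorem~1.1]{PRW}.

Volodin~\cite{Vol} extended the nonnegativity to all flag nestohedra.  He showed that they are
\emph{$2$-truncated cubes}, meaning that they arise from a cube by successively truncating
faces of codimension two; see also \cite{BV}.  Aisbett~\cite{Ais} realized their $\gamma$-vectors as
$f$-vectors of flag complexes.  The truncation method was later adapted to flag extended
nestohedra~\cite{Dao}, and by Coron, Ferroni, and Li~\cite{CFL} to matroids with flag
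building sets.  In other directions, Gal's conjecture is known for barycentric
subdivisions by a theorem of Karu~\cite{Karu}, for $3$-spheres by a theorem of Davis and
Okun~\cite{DO}, and for restrictions of reflection arrangements~\cite{Deg}.
Leung and Reiner~\cite{LR} proved the inequality $\gamma_{d/2}\ge 0$ for rational
polytopes with locally convex normal fans.

\medskip

Some terminology is needed to state the results.
Let $P\subset\R^n$ be a simple generalized permutohedron of dimension $n-1$.  Each vertex of $P$ has normal cone
$\{x \mid x_i\le x_j \text{ for } i\preceq j\}$ for a poset on $[n]$ whose Hasse diagram is a
tree~\cite[\S3]{PRW}; this is its \emph{vertex poset}.  Call a tree-poset an \emph{hourglass} if
some element is comparable to all the others.  For a nestohedron the vertex posets are
rooted trees, so they are hourglasses that branch in only one direction.

\begin{theorem}
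\label{th:intro-main}
{\rm (Theorem~\ref{th:hourglass})}
Let $P$ be a flag simple generalized permutohedron whose vertex posets are all hourglasses.
Then the $\gamma$-vector of $P$ is nonnegative.
\end{theorem}

This contains Volodin's theorem.  It cannot be proved by showing that $P$ is a $2$-truncated cube:
one such $P$ is dual to a flag sphere of Venturello~\cite{Ven} that has no contractible edge;
see Example~\ref{ex:venturello}.

For a simple polytope $P$ with dual complex $\Delta$, let $\bar A$ be the face ring of $\Delta$ modulo
the linear functions.  Say that $P$ satisfies the \emph{sum-of-squares condition} if
\begin{equation}
\label{eq:sos}
\omega^2+L_1^2+\dots+L_s^2=0 \quad\text{in } \bar A
\end{equation}
for some strictly convex (ample) class $\omega\in\bar A_1$ and some $L_1,\dots,L_s\in \bar A_1$.
An \emph{equator} of $\Delta$ is an induced subcomplex which is a sphere dividing $\Delta$ into two balls.

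\begin{theorem}
\label{th:intro-criterion}
{\rm (Theorem~\ref{th:criterion})}
If a simple polytope satisfies the sum-of-squares condition, then its dual complex and
every equator of its dual complex have nonnegative $\gamma$-vectors.
\end{theorem}

Theorem~\ref{th:intro-main} follows from the statement about equators.  The statement about the polytope itself
has consequences that, to our knowledge, are also new.

\begin{corollary}
{\rm (Corollaries~\ref{cor:arrangements} and~\ref{cor:quotientopes})}
The $\gamma$-vector is nonnegative for the sphere of every real simplicial hyperplane arrangement,
and for every simple quotientope of dimension $n-1$ in $\R^n$.
\end{corollary}

The step from vanishing of homology to $\gamma$-vectors applies to $\ell^2$-homology as well.
It is well known that the Singer conjecture gives $\gamma_{d/2}\geq 0$.  It turns out to give all of Gal's inequalities.

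\begin{theorem}
\label{th:intro-singer}
{\rm (Theorem~\ref{th:singer})}
Let $\Delta$ be a flag homology sphere.  If the Singer conjecture holds for the right-angled Coxeter
groups of $\Delta$ and of all its links, then the $\gamma$-vector of $\Delta$ is nonnegative.
\end{theorem}

The natural goal is Theorem~\ref{th:intro-main} without the hourglass hypothesis, and we do not
reach it.  Also, in contrast with \cite{PRW}, the proofs give no combinatorial formula for $\gamma_k$.

Several ingredients are borrowed.  The induction by deleting vertices in Section~\ref{sec:vanishing}
is modelled on Davis and Okun~\cite{DO}, and the interpretation of $h(-1)$ as a signature is that of
Leung and Reiner~\cite{LR}.  The differential is a Clifford matrix factorization of a quadric, as in
\cite{BEH}.  Using anisotropy on links to force vanishing is in the spirit of \cite{Adi,PP}.

\medskip

Here is an outline.  Section~\ref{sec:rings} recalls face rings and gives a way to verify the sum-of-squares condition.
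Section~\ref{sec:halving} uses Boij--S\"oderberg theory to deduce $\gamma$-nonnegativity from
the vanishing of certain homology groups, and treats Coxeter groups as a first application.
Section~\ref{sec:vanishing} proves this vanishing under the sum-of-squares condition.
Section~\ref{sec:hourglass} realizes fans of hourglasses as equators.
Section~\ref{sec:examples} contains examples and further applications, and
Section~\ref{sec:questions} lists what remains open.

\section{Face numbers and face rings}
\label{sec:rings}

This section fixes notation and collects the standard facts used later.

\subsection{$\gamma$-vectors}

The empty set counts as a face of every simplicial complex.  For a face $\rho$ of $\Gamma$, the \emph{star}
$\st_\Gamma\rho$ consists of the faces $\tau$ with $\tau\cup\rho\in\Gamma$, and the \emph{link} $\lk_\Gamma\rho$
consists of those among them that are disjoint from $\rho$.  If the largest faces of $\Gamma$ have $e$ vertices, put
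$$
h_\Gamma(t)=\sum_{\sigma\in\Gamma}t^{|\sigma|}(1-t)^{e-|\sigma|}.
$$
Call $\Gamma$ \emph{$\gamma$-nonnegative} if $h_\Gamma(t)=\sum_{k}\gamma_k\,t^k(1+t)^{e-2k}$ with all $\gamma_k\ge0$.
The $h$-polynomial of a simple polytope is that of its dual complex.

\subsection{The rings of a simple polytope}
\label{ssec:rings}

Let $P\subset\R^d$ be a simple $d$-polytope with outer facet normals $n_1,\dots,n_m$, and let $\Delta$ be its dual
complex on $[m]$.  Let $A=\R[\Delta]$ be the face ring, with generators $y_1,\dots,y_m$ of degree one.
Identify $A_1$ with the space of functions on $\R^d$ that are linear on each cone of the normal fan, by
$f=\sum_v f(n_v)\,y_v$.  Call $\omega\in A_1$ \emph{strictly convex} if it is the support function
of a polytope with the same normal fan as $P$.  Let $\theta_1,\dots,\theta_d\in A_1$ be the coordinate functions.
For $\rho\in\Delta$ put
$$
A_\rho=\R[\st_\Delta\rho],\qquad \bar A_\rho=A_\rho/(\theta_1,\dots,\theta_d),\qquad \bar A=\bar A_\emptyset .
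$$
Then $\bar A_\rho$ is the corresponding ring for the face of $P$ indexed by $\rho$, which has dimension $r=d-|\rho|$.
We use the following facts; see \cite{Sta} for the first and \cite{McM,Tim} for the next two.

\begin{itemize}
\item[(F1)] Balls, spheres, and stars of faces in them are Cohen--Macaulay.  If $\Gamma\subseteq\Delta$ is a
Cohen--Macaulay subcomplex of dimension $d-1$, then $\theta$ is a regular sequence on $\R[\Gamma]$, and
$\dim_\R\R[\Gamma]/(\theta)$ is the number of facets of $\Gamma$.

\item[(F2)] The ring $\bar A_\rho$ lies in degrees $0,\dots,r$.  There are functionals $\deg_\rho$ on its degree $r$ part,
positive on $\prod_{v\in\tau}y_v$ for facets $\tau$ of $\lk_\Delta\rho$, such that
$\deg_\rho(\alpha\beta)$ is a perfect pairing and
$\deg_\rho(y_v\alpha)=\deg_{\rho\cup v}(\alpha)$ for vertices $v$ of $\lk_\Delta\rho$.

\item[(F3)] If $r=2k$, the form $\deg_\rho(\alpha\beta)$ on the degree $k$ part has signature
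$\sum_i(-1)^i\dim(\bar A_\rho)_i$.  This follows from the Hodge--Riemann relations.

\item[(F4)] The image in $\bar A_\rho$ of a strictly convex $\omega$ can be written as $\sum_v a_vy_v$, summed over the vertices
of $\lk_\Delta\rho$, with all $a_v>0$.  Indeed, translate the polytope with support function $\omega$ so that the origin is in the
relative interior of its face indexed by $\rho$.
\end{itemize}

\subsection{Null functions}

\begin{definition}
Call $f\in A_1$ \emph{null} if $-f^2$ is a sum of squares of elements of $\bar A_1$ in the ring $\bar A$.
\end{definition}

Thus the sum-of-squares condition \eqref{eq:sos} says that some strictly convex function is null.

\begin{lemma}
\label{lem:null}
The null functions form a linear subspace of $A_1$ containing the linear functions.
If $f$ and $g$ are null and one of the functions $|f-g|$, $\max(f,g)$, $\min(f,g)$ lies in $A_1$, then all three are null.
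\end{lemma}

\begin{proof}
The first claim follows from $-(f+g)^2=-2f^2-2g^2+(f-g)^2$.  For the second, it is then enough to show that $|f|$ is null
when $f$ is null and $|f|\in A_1$.  In that case $f$ does not change sign on any cone.  So no edge of $\Delta$ joins
a vertex with $f(n_v)>0$ to one with $f(n_v)<0$, and therefore $|f|^2=f^2$ in $A$.
\end{proof}

\section{From homology to $\gamma$-vectors}
\label{sec:halving}

The goal of this section is to derive $\gamma$-nonnegativity from a vanishing statement for homology with suitable coefficients.

\subsection{Halving systems}

\begin{definition}
A \emph{halving system} on a simplicial complex $\Gamma$ is a nonzero finite-dimensional real vector space $E_\emptyset$
with subspaces $E_\sigma$, $\sigma\in\Gamma$, such that
$$
E_\tau\subseteq E_\sigma \ \text{ for }\sigma\subseteq\tau,
\qquad\text{and}\qquad \dim E_\sigma=2^{-|\sigma|}\dim E_\emptyset .
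$$
For $\rho\in\Gamma$, let $C(\rho)$ be the chain complex with
$$
C_j(\rho)=\bigoplus_{\tau\in\lk_\Gamma\rho,\ |\tau|=j}E_{\rho\cup\tau},
$$
whose boundary map is made of the inclusions, with the usual simplicial signs.
\end{definition}

\begin{proposition}
\label{prop:purity}
Let $\Gamma$ be a complex on $[m]$ whose largest faces have $e$ vertices.  Suppose that $\Gamma$ has a sequence of
halving systems (possibly constant) along which
$$
\frac{\dim H_j(C(\rho))}{\dim E_\emptyset}\longrightarrow 0
\qquad\text{whenever } 2j\ne e-|\rho| .
$$
Then $\Gamma$ is $\gamma$-nonnegative.
\end{proposition}

The proof uses the theorem of Boij and S\"oderberg~\cite{BS}, which builds on work of Eisenbud and Schreyer~\cite{ES}.
It states that the table of graded Betti numbers $\beta_{j,i}$ of any finitely generated graded module over a polynomial ring is a
nonnegative linear combination of \emph{pure tables}.  There is one pure table for each sequence of integers $d_0<\dots<d_k$,
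and its only nonzero entries are
$$
\beta_{j,d_j}=\prod_{l\ne j}|d_l-d_j|^{-1},\qquad 0\le j\le k.
$$

\begin{proof}[Proof of Proposition~\ref{prop:purity}]
Fix one halving system, and set $E_\sigma=0$ for $\sigma\notin\Gamma$.  Let $T=\R[z_1,\dots,z_m]$.  For $a\in\Z_{\ge0}^m$ put
$\sigma(a)=\{v\mid a_v=0\}$, and consider the submodule
$$
M=\bigoplus_a E_{\sigma(a)}\,z^a\ \subseteq\ E_\emptyset\otimes T .
$$
(This is the Alexander dual ideal of \cite{ER}, with coefficients.)  The part of $\Tor^T(M,\R)$ in multidegree $a$
is the homology of the corresponding part of the Koszul complex of $M$.  If some $a_v\ge2$, that part is the mapping cone of an
isomorphism, namely multiplication by $z_v$, and so is acyclic.  Otherwise it is $C(\sigma(a))$, or zero if $\sigma(a)\notin\Gamma$.  Hence
$$
\beta_{j,i}(M)=\sum_{\rho\in\Gamma,\ |\rho|=m-i}\dim H_j(C(\rho)).
$$

Divide these tables by $\dim E_\emptyset$.  They are then bounded, so a subsequence converges to a table $\beta$.
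All of them lie in the cone spanned by the finitely many pure tables with degrees between $0$ and $m$.  This cone is closed,
so it contains $\beta$.  By hypothesis, $\beta_{j,i}=0$ unless $i=m-e+2j$.  Therefore only the sequences $d_j=m-e+2j$, $0\le j\le k$,
with $2k\le e$ occur in the decomposition of $\beta$.  The entries of such a pure table are proportional to $\binom kj$.  Thus
$$
\sum_{j,i}(-1)^j\beta_{j,i}\,s^{\,i-m+e}=\sum_{2k\le e} a_k(1-s^2)^k,\qquad a_k\ge0 .
$$
Taking Euler characteristics of the complexes $C(\rho)$, one finds that the left side equals
$$
\sum_{\rho\in\Gamma}\ \sum_{\tau\in\lk_\Gamma\rho}s^{\,e-|\rho|}\,(-1)^{|\tau|}\,2^{-|\rho|-|\tau|}
=\sum_{\sigma\in\Gamma}\Big(\frac{1-s}2\Big)^{|\sigma|}s^{\,e-|\sigma|}.
$$
Now substitute $s=(1-t)/(1+t)$.  The last sum becomes $h_\Gamma(t)/(1+t)^e$, and $1-s^2$ becomes $4t/(1+t)^2$.
So $\gamma_k=4^ka_k\ge0$.
\end{proof}

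\subsection{A first application: right-angled Coxeter groups}

For a flag complex $L$, let $W_L$ be the group generated by involutions $s_v$, one for each vertex, where $s_u$ and $s_v$ commute
if $\{u,v\}\in L$.  For a flag homology sphere $L$ of dimension $r-1$, the Singer conjecture for $W_L$ asserts that the $\ell^2$-Betti
number $b_j^{(2)}(W_L)$ vanishes unless $2j=r$; see \cite{DO}, and \cite{AOS} for more recent progress.

\begin{theorem}
\label{th:singer}
Let $\Delta$ be a flag complex of dimension $d-1$.  Suppose that $b^{(2)}_j(W_{\lk\rho})=0$ for all faces $\rho\in\Delta$ and all $j$
with $2j\ne d-|\rho|$.  Then $\Delta$ is $\gamma$-nonnegative.
\end{theorem}

\begin{proof}
The group $W=W_\Delta$ is residually finite.  Choose a decreasing sequence of normal subgroups $N$ of finite index, contained in $[W,W]$,
with trivial intersection.  For each of them put $G=W/N$ and
$$
E_\sigma=\R[G]\,\pi_\sigma,\qquad \pi_\sigma=\prod_{v\in\sigma}(1-s_v).
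$$
The group $W_\sigma\cong(\Z/2)^{|\sigma|}$ embeds in $G$, so this is a halving system.

Fix $\rho$, put $L=\lk\rho$, and let $G_L$ be the image of $W_L$ in $G$.  The subgroups $W_\rho$ and $G_L$ of $G$ commute, and they
meet trivially, as one sees in $W/[W,W]$.  So $E_\rho$ is a free right $\R[G_L]$-module of rank $2^{-|\rho|}|G|/|G_L|$.
The cubical chain complex of the Davis complex $\Sigma_L$ is $\bigoplus_{\tau\in L}\R[W_L]\,\pi_\tau$, with signed inclusions as boundary map.
Tensoring it with $E_\rho$ gives $C(\rho)$.  Consequently
$$
\frac{\dim H_j(C(\rho))}{|G|}=2^{-|\rho|}\ \frac{\dim H_j\big(\Sigma_L/(N\cap W_L);\R\big)}{[W_L:N\cap W_L]} .
$$
By L\"uck's approximation theorem~\cite{Luck}, the last fraction tends to $b_j^{(2)}(W_L)$ along the sequence.
Proposition~\ref{prop:purity} applies.
\end{proof}

\section{A vanishing theorem}
\label{sec:vanishing}

This section builds a halving system from a relation \eqref{eq:sos}, and shows that it satisfies the hypothesis of
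Proposition~\ref{prop:purity}.  Throughout, $P$ satisfies the sum-of-squares condition, and the notation is that of Section~\ref{ssec:rings}.

\subsection{The complex}

Lift the relation to $A$:
$$
\omega^2+L_1^2+\dots+L_s^2=\theta_1\eta_1+\dots+\theta_d\eta_d,\qquad \omega,L_i,\eta_i\in A_1 .
$$
Choose a nonzero Euclidean space $S$ with pairwise anticommuting symmetric operators $g_0,\dots,g_s$ such that $g_i^2=1$.
(Tensor products of the two real symmetric Pauli matrices and the identity will do.)  Put
$$
D_0=\omega\,g_0+L_1g_1+\dots+L_sg_s .
$$
Then $D_0^2=\omega^2+\sum L_i^2$, which vanishes in $\bar A$.

Let $\Lambda$ be the exterior algebra on $\R^d$.  Write $\xi_i$ for wedging with the $i$th basis vector, $\partial_i$ for the
corresponding contraction, and $\varepsilon$ for the operator $(-1)^q$ on $\Lambda^q$.  Put $E=S\otimes\Lambda$ and
$$
D=D_0\,\varepsilon+\sum_{i=1}^d(\theta_i\partial_i-\eta_i\xi_i)\ \in\ A_1\otimes\mathrm{End}(E).
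$$
Then $D^2=D_0^2-\sum\theta_i\eta_i=0$.  For a graded $A$-module $N$, let $\HH^j(N)$ be the cohomology of the complex
$(N\otimes E,D)$ at $N_j\otimes E$.  A short exact sequence of modules gives a long exact sequence in $\HH$.

\begin{lemma}
\label{lem:reduction}
If $\theta$ is a regular sequence on $N$, then the projection
$$
(N\otimes E,\,D)\longrightarrow\big((N/\theta N)\otimes S\otimes\Lambda^0,\,D_0\big)
$$
is a quasi-isomorphism.
\end{lemma}

\begin{proof}
The projection is a chain map.  Filter both sides by the sum of the degree in $N$ and the degree in $\Lambda$.  This filtration is finite
in each cohomological degree.  The terms $\theta_i\partial_i$ preserve the sum, and all other terms of $D$ increase it.  So the
associated graded map is the augmentation of the Koszul complex of $\theta$ on $N$, tensored with $S$.  This is a quasi-isomorphism.
\end{proof}

Write $D=\sum_v y_vc_v$ with $c_v\in\mathrm{End}(E)$.  For a face $\sigma$, let $c_\sigma$ be the product of the $c_v$, $v\in\sigma$,
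in increasing order, and let $E_\sigma\subseteq E^*$ be the annihilator of $\ker c_\sigma$.

\begin{lemma}
\label{lem:system}
\begin{enumerate}
\item For $\sigma\in\Delta$, the complex $\R[y_v\mid v\in\sigma]\otimes E$ with differential $\sum_{v\in\sigma}y_vc_v$ has cohomology
only in degree $0$, where it is $c_\sigma E$.
\item The spaces $E_\sigma$ form a halving system on $\Delta$.
\item For a subcomplex $\Gamma\subseteq\Delta$ and $\rho\in\Gamma$, the space $\HH^j(\R[\st_\Gamma\rho])$ is dual to
$H_j(C(\rho))$, computed for the restriction of this system to $\Gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $D^2=0$, one has $c_v^2=0$, and $c_uc_v=-c_vc_u$ for edges $\{u,v\}$.  The vectors $n_v$, $v\in\sigma$, are linearly independent.
So there are linear combinations $b_u$ of $\xi_1,\dots,\xi_d$ with $b_uc_v+c_vb_u=\delta_{uv}$ for $u,v\in\sigma$.
The $b_u$ anticommute and square to zero.  These are the defining relations of the matrix algebra $\mathrm{End}(\bigwedge\R^\sigma)$.
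Hence $E\cong\bigwedge\R^\sigma\otimes E'$ for some $E'$, with $c_v$ acting by wedging with the basis vector indexed by $v$.
Thus the complex in (1) is a sum of Koszul complexes, which proves (1).  Also $c_\sigma$ has rank $2^{-|\sigma|}\dim E$, and
$\ker c_\sigma\subseteq\ker c_\tau$ for faces $\sigma\subseteq\tau$.  This proves (2).

For (3), put $y_\tau=\prod_{v\in\tau}y_v$.  The sum of the spaces $y_\tau\otimes c_{\rho\cup\tau}E$ over $\tau\in\lk_\Gamma\rho$ is a subcomplex of
$\R[\st_\Gamma\rho]\otimes E$.  Filter both complexes by the number of vertices outside $\rho$ in the support of a monomial.
The associated graded of the larger one is the sum over $\tau$ of $y_\tau$ times the complex in (1) for $\sigma=\rho\cup\tau$.
So the inclusion is a quasi-isomorphism.  Finally, identify $E/\ker c_{\rho\cup\tau}$ with $c_{\rho\cup\tau}E$ by the map $c_\tau c_\rho$.
The differential of the subcomplex then consists of the natural projections with simplicial signs.  Its dual is $C(\rho)$.
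\end{proof}

\subsection{Vanishing for faces}

Let $\rho\in\Delta$ and $r=d-|\rho|$.  By (F1) and Lemma~\ref{lem:reduction}, $\HH(A_\rho)$ is the cohomology of
$(\bar A_\rho\otimes S,D_0)$.  This complex has the nondegenerate symmetric form
$$
\langle\alpha\otimes\phi,\ \beta\otimes\psi\rangle_\rho=\deg_\rho(\alpha\beta)\,(\phi,\psi),
$$
for which $D_0$ is self-adjoint.  So the form induces a perfect pairing of $\HH^j(A_\rho)$ with $\HH^{r-j}(A_\rho)$.

For $W\subseteq[m]$, let $A_{\rho,W}$ be the quotient of $A_\rho$ by all $y_v$ with $v\notin W\cup\rho$.  If $v\in W$ is a vertex of $\lk\rho$,
there is an exact sequence
\begin{equation}
\label{eq:deletion}
0\longrightarrow A_{\rho\cup v,W}(-1)\xrightarrow{\ y_v\ }A_{\rho,W}\longrightarrow A_{\rho,W\setminus v}\longrightarrow0 .
\end{equation}

\begin{theorem}
\label{th:vanishing}
For every $\rho\in\Delta$, with $r=d-|\rho|$, the following hold.
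\begin{enumerate}
\item[(a)] $\HH^j(A_\rho)=0$ unless $2j=r$.
\item[(b)] If $r=2k$, then $(-1)^k\langle\ ,\ \rangle_\rho$ is positive definite on $\HH^k(A_\rho)$.
\item[(c)] The map $\HH^j(A_\rho)\to\HH^j(A_{\rho,W})$ is onto for all $W$ and all $j$ with $2j\ge r$.
\end{enumerate}
\end{theorem}

\begin{proof}
Use induction on $r$, so that the theorem may be assumed for $\rho\cup v$ for every vertex $v$ of $\lk\rho$.
(For $r=0$ there are no such vertices, and the argument below applies as it stands.)

\smallskip
{\sf Proof of (c).}
If $2j\ge r$, then $\HH^j(A_{\rho\cup v,W})=0$ by (c) and (a) for $\rho\cup v$.  By \eqref{eq:deletion}, the map
$\HH^j(A_{\rho,W})\to\HH^j(A_{\rho,W\setminus v})$ is onto.  Now delete vertices one at a time.

\smallskip
{\sf Classes above the middle degree come from links.}
We claim that
\begin{equation}
\label{eq:generation}
\HH^j(A_\rho)=\sum_{v}y_v\,\HH^{j-1}(A_{\rho\cup v})\qquad\text{for }2j\ge r+1,
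\end{equation}
where $v$ runs over the vertices of $\lk\rho$.  We show by induction on $|W|$ that the right side maps onto $\HH^j(A_{\rho,W})$.
For $W=\emptyset$ this space is zero by Lemma~\ref{lem:system}(1), because $j>0$.  For the inductive step, use the exact sequence
$$
\HH^{j-1}(A_{\rho\cup v,W})\xrightarrow{\ y_v\ }\HH^j(A_{\rho,W})\longrightarrow\HH^j(A_{\rho,W\setminus v}).
$$
Its first term is a quotient of $\HH^{j-1}(A_{\rho\cup v})$ by (c) for $\rho\cup v$, since $2(j-1)\ge r-1$.  Taking $W=[m]$ gives \eqref{eq:generation}.

\smallskip
{\sf Proof of (a).}
By \eqref{eq:generation} and (a) for the faces $\rho\cup v$, one has $\HH^j(A_\rho)=0$ for $2j>r+1$.  By duality the same holds for $2j<r-1$.
This proves (a) when $r$ is even.

Let $r=2k+1$.  By duality it remains to show that $\HH^k(A_\rho)=0$.  Let $\alpha\in(\bar A_\rho)_k\otimes S$ satisfy $D_0\alpha=0$, and let $\alpha_v$
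be its image in $\bar A_{\rho\cup v}\otimes S$.  Since $D_0g_0+g_0D_0=2\omega$, one has
$$
2\,\langle\omega\alpha,\alpha\rangle_\rho=\langle D_0g_0\alpha,\alpha\rangle_\rho=\langle g_0\alpha,D_0\alpha\rangle_\rho=0 .
$$
On the other hand, (F2) and (F4) give
$$
\langle\omega\alpha,\alpha\rangle_\rho=\sum_v a_v\,\langle\alpha_v,\alpha_v\rangle_{\rho\cup v},\qquad a_v>0 .
$$
By (b) for the faces $\rho\cup v$, every $\alpha_v$ is therefore zero in $\HH^k(A_{\rho\cup v})$.
Hence $\langle\alpha,y_v\beta\rangle_\rho=\langle\alpha_v,\beta\rangle_{\rho\cup v}=0$ for all $\beta\in\HH^k(A_{\rho\cup v})$.
By \eqref{eq:generation}, $\alpha$ is orthogonal to all of $\HH^{k+1}(A_\rho)$.  So its class is zero.

\smallskip
{\sf Proof of (b).}
Let $r=2k$, and put $\chi=\dim S\cdot\sum_i(-1)^i\dim(\bar A_\rho)_i$.  By (F3), the form on $(\bar A_\rho)_k\otimes S$ has signature $\chi$.
In this space the image of $D_0$ is isotropic, and its orthogonal complement is the kernel of $D_0$.  So the induced form on $\HH^k(A_\rho)$
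also has signature $\chi$.  But $\chi$ is the Euler characteristic of the complex, so (a) gives $\chi=(-1)^k\dim\HH^k(A_\rho)$.
A form whose signature is $(-1)^k$ times its dimension is definite of that sign.
\end{proof}

\subsection{Vanishing for equators}

Let $\Gamma$ be an equator of $\Delta$.  Thus $\Gamma$ is an induced subcomplex, and $\Delta$ is the union of two subcomplexes
$\Delta^+$ and $\Delta^-$ that are $(d-1)$-balls and intersect in their common boundary $\Gamma$.  It follows that $\Delta^+$ and $\Delta^-$ are induced as well.

\begin{theorem}
\label{th:equator}
For $\rho\in\Gamma$ one has $\HH^j(\R[\st_\Gamma\rho])=0$ unless $2j=d-1-|\rho|$.
\end{theorem}

\begin{proof}
Put $r=d-|\rho|$, $A^\pm=\R[\st_{\Delta^\pm}\rho]$, and $A^0=\R[\st_\Gamma\rho]$.  All three rings have the form $A_{\rho,W}$.
Let $I^\pm\subseteq A_\rho$ be the ideal generated by the $y_v$ with $v$ a vertex of $\Delta^\pm$ not in $\Gamma$.  Then
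$$
I^+I^-=I^+\cap I^-=0,\qquad A^{\mp}=A_\rho/I^\pm,\qquad A^0=A_\rho/(I^+\oplus I^-).
$$
By (F1), $\theta$ is a regular sequence on $A_\rho$ and on $A^\pm$.  Hence it is regular on $I^\pm$, and $J^\pm=I^\pm/\theta I^\pm$ is an ideal of $\bar A_\rho$
with quotient $A^\mp/\theta A^\mp$.  Counting facets in (F1) gives $\dim J^++\dim J^-=\dim\bar A_\rho$.  Since $J^+J^-=0$, the ideals $J^+$ and $J^-$
are orthogonal complements of each other.

By Lemma~\ref{lem:reduction}, it follows that the map $\iota^\pm\colon\HH^j(I^\pm)\to\HH^j(A_\rho)$ is the transpose of the restriction
$\HH^{r-j}(A_\rho)\to\HH^{r-j}(A^\pm)$.  So $\iota^\pm$ is injective for $2j\le r$, by Theorem~\ref{th:vanishing}(c).
For $2j=r$, the image of $\iota^+$ is the orthogonal complement of the kernel of restriction to $A^+$, and this kernel is the image of $\iota^-$.
The form is definite, so $\HH^{r/2}(A_\rho)$ is the direct sum of the two images.
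Together with Theorem~\ref{th:vanishing}(a), this shows that
$$
\iota\colon\HH^j(I^+\oplus I^-)\longrightarrow\HH^j(A_\rho)
$$
is onto for all $j$, and is bijective for $2j\le r$.

Now use the long exact sequence.  The restriction $\HH^j(A_\rho)\to\HH^j(A^0)$ is zero for all $j$, and $\HH^j(A^0)$ is the kernel of $\iota$ in degree $j+1$.
Hence $\HH^j(A^0)=0$ for $2j\le r-2$.  For $2j\ge r$ the restriction is also onto, by Theorem~\ref{th:vanishing}(c), so again $\HH^j(A^0)=0$.
\end{proof}

\begin{theorem}
\label{th:criterion}
Let $P$ be a simple polytope satisfying the sum-of-squares condition.  Then its dual complex $\Delta$, and every equator of $\Delta$, is $\gamma$-nonnegative.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:system} and Theorems~\ref{th:vanishing}(a) and~\ref{th:equator}, the system $(E_\sigma)$ satisfies the hypothesis of
Proposition~\ref{prop:purity}.  Here $e=d$ for $\Delta$, and $e=d-1$ for an equator.
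\end{proof}

\section{Hourglass generalized permutohedra}
\label{sec:hourglass}

This section proves Theorem~\ref{th:intro-main} by passing to a polytope of one more dimension.
For $I\subseteq[n]$, let $e_I\in\R^n$ be its indicator vector.  For real $a$, put $a^+=\max(a,0)$.

\subsection{A polytope attached to two building sets}

A \emph{building set} $\B$ on $[n]$ is a collection of nonempty subsets that contains all singletons, and contains the union of any two
intersecting members.  Call $N\subseteq\B$ \emph{nested} if
\begin{itemize}
\item[(N1)] any two members of $N$ are disjoint or one contains the other, and
\item[(N2)] no union of two or more pairwise disjoint members of $N$ lies in $\B$.
\end{itemize}
In contrast with \cite{PRW}, maximal members of $\B$ are allowed in $N$.  Let $\supp N$ be the union of the members of $N$.
Call $\B$ \emph{binary} if each member with at least two elements is the union of two disjoint members.

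Given building sets $\B^+$ and $\B^-$ on $[n]$, let $\Delta(\B^+,\B^-)$ be the simplicial complex whose faces are the pairs $(N^+,N^-)$
of nested sets $N^\pm\subseteq\B^\pm$ with disjoint supports.  To such a face attach the cone in $\R^n$ spanned by the vectors $e_I$, $I\in N^+$,
and $-e_J$, $J\in N^-$.  For positive numbers $w_1,\dots,w_n,\epsilon$, define
\begin{equation}
\label{eq:Phat}
\widehat P=\prod_{i=1}^n[0,w_i]+\epsilon\sum_{I\in\B^+}R_I+\epsilon\sum_{J\in\B^-}(-R_J),
\qquad R_I=\conv\{e_{I'}\mid I'\subsetneq I\}.
\end{equation}
When $\B^-$ consists of singletons, one recovers the extended nested complexes considered in \cite{Dao}.

\begin{proposition}
\label{prop:Phat}
The polytope $\widehat P$ is simple, and its normal fan consists of the cones attached to the faces of $\Delta(\B^+,\B^-)$.
If $\B^+$ and $\B^-$ are binary, then $\widehat P$ satisfies the sum-of-squares condition.
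\end{proposition}

\begin{proof}
Put $p_I(x)=\min_{i\in I}x_i^+$.  The support function of $R_I$ is $\sum_{i\in I}x_i^+-p_I(x)$.
Because of the first summand in \eqref{eq:Phat}, the normal fan of $\widehat P$ refines the fan of orthants.  Consider the orthant where $x_i\ge0$ for $i\in U$ and
$x_i\le0$ for $i\notin U$.  There the support function $\omega$ of $\widehat P$ differs by a linear function from
$$
-\epsilon\sum_{I\in\B^+,\ I\subseteq U}\ \min_{i\in I}x_i\ -\ \epsilon\sum_{J\in\B^-,\ J\cap U=\emptyset}\ \min_{j\in J}(-x_j).
$$
The two sums involve disjoint sets of variables, and each describes a nestohedron.  For a building set $\B$ on $U$, the maximal domains of linearity of
$\sum_{I\in\B}\min_{i\in I}x_i$ are indexed by the maximal nested sets $N$.  They consist of the points $\sum_{I\in N}a_Ie_I$ with
$a_I\ge0$ for all $I$ not maximal in $\B$; see \cite[\S7]{Post} and \cite[Theorem~3.14]{FS}.  For a maximal member $I$, the coefficient $a_I$ is the smallest coordinate
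indexed by $I$.  So intersecting with the orthant imposes $a_I\geq 0$ for these members too.  This proves the first claim.

The support functions of the Minkowski summands of $\widehat P$ are linear on its normal cones.  Hence so are $x_i^+$, $p_I(x)$ for $I\in\B^+$, and $p_J(-x)$ for $J\in\B^-$.
By Lemma~\ref{lem:null}, the function $p_{\{i\}}=x_i^+$ is null.  If $I=I'\sqcup I''$ with all three sets in $\B^+$, then $p_I=\min(p_{I'},p_{I''})$.
So for binary $\B^+$ all the $p_I$ are null, by induction on $|I|$.  The same argument applies to the $p_J(-x)$.  Thus $\omega$ is null.
\end{proof}

\subsection{An equator}

Let $K$ be a collection of subsets of $[n]$, closed under taking subsets, with $\emptyset\in K$ and $[n]\notin K$.  Suppose that
\begin{equation}
\label{eq:K}
I\notin K\ \Longrightarrow\ I\in\B^+,\qquad\qquad [n]\setminus J\in K\ \Longrightarrow\ J\in\B^- .
\end{equation}
Let $\Gamma_K\subseteq\Delta(\B^+,\B^-)$ consist of the faces $(N^+,N^-)$ with
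$$
\supp N^+\in K\qquad\text{and}\qquad[n]\setminus\supp N^-\notin K .
$$
For the smallest building sets satisfying \eqref{eq:K}, this is the Bier sphere of $K$, whose fan is studied in \cite{JTZ}.  Define
$$
\mu(x)=\max_{I\notin K}\ \min_{i\in I}x_i .
$$

\begin{lemma}
\label{lem:GammaK}
The complex $\Gamma_K$ is an equator of $\Delta(\B^+,\B^-)$.  The union of its cones is the hypersurface $\{\mu=0\}$.
\end{lemma}

\begin{proof}
One has $\mu(x)\le0$ exactly when $\{i\mid x_i>0\}\in K$, and $\mu(x)\ge0$ exactly when $\{i\mid x_i\ge0\}\notin K$.
In the relative interior of the cone of $(N^+,N^-)$, these two sets are $\supp N^+$ and $[n]\setminus\supp N^-$.
So $\{\mu\le0\}$ and $\{\mu\ge0\}$ are unions of cones, corresponding to subcomplexes that intersect in $\Gamma_K$.
The function $\mu$ is continuous and positively homogeneous, and $\mu(x+a\,e_{[n]})=\mu(x)+a$.
Hence the map sending $x$ to the pair $(x+\R e_{[n]},\,\mu(x))$ is a positively homogeneous homeomorphism from $\R^n$ to $(\R^n/\R e_{[n]})\times\R$.
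It takes the two regions to complementary half-spaces.  So the two subcomplexes are balls with boundary $\Gamma_K$.

Suppose that all vertices of a face $(N^+,N^-)$ lie in $\Gamma_K$.  By (N1) and (N2), the set $\supp N^+$ is empty, or is a member of $N^+$, or
does not lie in $\B^+$.  In each case it lies in $K$, using \eqref{eq:K} in the last one.  In the same way $[n]\setminus\supp N^-\notin K$.
Thus $\Gamma_K$ is induced.
\end{proof}

\subsection{Fans of hourglasses}

A poset $Q$ on $[n]$ defines the cone $\sigma_Q=\{x\mid x_i\le x_j\text{ for }i\preceq_Qj\}$ in $\R^n/\R e_{[n]}$.
A \emph{complete fan of hourglasses} is a complete fan $\F$ whose maximal cones are $\sigma_Q$ for hourglasses $Q$.  It need not be polytopal.
Such a fan is simplicial, and each Weyl chamber lies in one of its maximal cones \cite[Proposition~3.5]{PRW}.
Let $\Delta_\F$ be its simplicial complex, and write $Q\in\F$ when $\sigma_Q$ is a maximal cone.

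An element of $Q$ comparable to all others will be called a \emph{waist}.  Since the Hasse diagram is a tree, the elements above a waist form a forest
in which each component has a unique minimal element.  The dual statement holds below a waist.

\begin{proposition}
\label{prop:structure}
For a complete fan of hourglasses $\F$ on $[n]$, $n\ge2$, there are building sets $\B^\pm$ and a collection $K$ satisfying \eqref{eq:K}
such that $\Delta_\F\cong\Gamma_K$.  If $\Delta_\F$ is flag, then $\B^+$ and $\B^-$ are binary.
\end{proposition}

\begin{proof}
{\sf The building sets.}
A set $U\subseteq[n]$ is an upper set of $Q\in\F$ exactly when $e_U\in\sigma_Q$.  In that case the smallest cone of $\F$ containing $e_U$ is the face of $\sigma_Q$
defined by $x_i=x_j$ for the Hasse edges $\{i,j\}$ inside $U$ or inside $[n]\setminus U$.  So the connected components of the Hasse diagram on $U$,
and on $[n]\setminus U$, can be read off from this cone, and do not depend on $Q$.
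Let $\B^+$ be the collection of nonempty sets that are connected as upper sets, and $\B^-$ the collection of those that are connected as lower sets.

If $U\subseteq U'$, then $e_U$ and $e_{U'}$ lie in a common Weyl chamber, so both sets are upper sets of a single $Q\in\F$.
Hence a member of $\B^+$ contained in $U'$ lies in one component of $U'$.  Applying this to the union of two intersecting members shows that $\B^+$ is a building set.
By symmetry, so is $\B^-$.

\smallskip
{\sf The collection $K$.}
We claim that
\begin{equation}
\label{eq:cover}
U\cup J=[n]\quad\Longrightarrow\quad U\in\B^+\ \text{ or }\ J\in\B^- .
\end{equation}
Indeed, $[n]\setminus J\subseteq U$, so some $Q\in\F$ has $U$ as an upper set and $J$ as a lower set.  One of the two contains a waist of $Q$,
and an upper or lower set containing a waist is connected.

Let $K$ consist of all subsets of sets not in $\B^+$.  Then $\emptyset\in K$ and $[n]\notin K$.  The first implication in \eqref{eq:K} is clear, and
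the second follows from \eqref{eq:cover}.

\smallskip
{\sf The isomorphism.}
Let $Q\in\F$, with waists $j_1\prec\dots\prec j_p$.  The interval between two waists is a chain, because the Hasse diagram is a tree, and so it consists of waists.
Thus $Q_{\succ j_l}=Q_{\succeq j_{l+1}}$ for $l<p$.  The upper set $Q_{\succ j_p}$ is empty or disconnected, since otherwise its minimal element would be a waist.
So it lies in $K$.  Likewise $Q_{\prec j_1}\notin\B^-$, so $Q_{\succeq j_1}\notin K$ by \eqref{eq:K}.  Therefore some waist $j$ satisfies
$$
Q_{\succ j}\in K\qquad\text{and}\qquad Q_{\succeq j}\notin K .
$$
It follows that $\mu(x)=x_j$ for all $x\in\sigma_Q$.

The map $\Phi(x)=x-\mu(x)e_{[n]}$ is a bijection from $\R^n/\R e_{[n]}$ to $\{\mu=0\}$.  It is linear on $\sigma_Q$, and carries it onto the cone spanned by the
vectors $e_I$, $I\in N^+$, and $-e_J$, $J\in N^-$, where
$$
N^+=\{Q_{\succeq i}\mid i\succ j\},\qquad N^-=\{Q_{\preceq i}\mid i\prec j\}.
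$$
The members of $N^+$ are connected upper sets of $Q$ and satisfy (N1).  A union of two or more disjoint ones is a disconnected upper set.  So $N^+$ is nested in $\B^+$, and
similarly $N^-$ is nested in $\B^-$.  Thus $\Phi(\sigma_Q)$ is a cone of $\Gamma_K$.  These cones cover $\{\mu=0\}$.  By Lemma~\ref{lem:GammaK},
$\Phi$ induces an isomorphism $\Delta_\F\cong\Gamma_K$.

\smallskip
{\sf The flag case.}
Let $I\in\B^+$ with $|I|\ge2$.  Partition $I$ into members $I_1,\dots,I_k$ of $\B^+$, with $k\ge2$ as small as possible, and suppose that $k\ge3$.
For $a\ne b$, minimality gives $I_a\cup I_b\notin\B^+$, and then $I_a\cup I_b\in K$ by \eqref{eq:K}.  So $(\{I_a,I_b\},\emptyset)$ is an edge of $\Gamma_K$.
Since $\Gamma_K$ is flag, $\{I_1,\dots,I_k\}$ is nested, contrary to (N2).  Hence $k=2$.  The argument for $\B^-$ is the same, using the second implication in \eqref{eq:K}.
\end{proof}

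\begin{theorem}
\label{th:hourglass}
If $\F$ is a complete fan of hourglasses and $\Delta_\F$ is flag, then $\Delta_\F$ is $\gamma$-nonnegative.
In particular, Gal's conjecture holds for every flag simple generalized permutohedron whose vertex posets are hourglasses.
\end{theorem}

\begin{proof}
The case $n=1$ is trivial.  Otherwise, Proposition~\ref{prop:structure} and Lemma~\ref{lem:GammaK} show that $\Delta_\F$ is isomorphic to an equator of
$\Delta(\B^+,\B^-)$ with $\B^\pm$ binary.  Now apply Proposition~\ref{prop:Phat} and Theorem~\ref{th:criterion}.
\end{proof}

\section{Examples}
\label{sec:examples}

This section first illustrates the scope of Theorem~\ref{th:hourglass}, and then applies Theorem~\ref{th:criterion} to some other families.

\subsection{Slices of truncated boxes}
\label{ssec:slices}

Write $w(I)=\sum_{i\in I}w_i$.  Choose a number $c$ with $0<c<w([n])$ that is different from all $w(I)$, and let $K=\{I\mid w(I)<c\}$.
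Let $\B^\pm$ be any building sets satisfying \eqref{eq:K}.  For small $\epsilon$, let $P$ be the intersection of the polytope $\widehat P$ in \eqref{eq:Phat}
with the hyperplane $\sum x_i=c$.

As $\epsilon\to0$, the range of $\sum x_i$ on the face of $\widehat P$ indexed by $(N^+,N^-)$ tends to the interval from $w(\supp N^+)$ to $w([n]\setminus\supp N^-)$.
So the hyperplane avoids the vertices of $\widehat P$, and $P$ is a simple polytope with dual complex $\Gamma_K$.
A facet $(N^+,N^-)$ of $\Gamma_K$ has $n-1$ vertices, its supports do not cover $[n]$, and $|N^\pm|\le|\supp N^\pm|$ by (N1) and (N2).
Hence the supports miss exactly one element $j$, and $N^\pm$ are the sets of descendants in two rooted forests on the supports.
Attaching these forests above and below $j$ gives an hourglass, whose cone is the normal cone of the corresponding vertex of $P$.
Thus $P$ is a simple generalized permutohedron whose vertex posets are hourglasses.

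\begin{example}
Let $n$ be odd, $w_i=1$, and $c=n/2$.  Take any two graphs on $[n]$ in each of which every set of more than $n/2$ vertices induces a connected subgraph.
Let $\B^+$ and $\B^-$ be their collections of connected vertex sets.  Then \eqref{eq:K} holds.  Condition (N2) can be checked on pairs, so $\Delta(\B^+,\B^-)$
and its induced subcomplex $\Gamma_K$ are flag.  Theorem~\ref{th:hourglass} applies to every such pair of graphs.
\end{example}

\begin{example}
\label{ex:venturello}
Let $n=5$, $w=(1,1,2,3,5)$, and $c=15/2$.  Let $\B^+$ consist of the singletons, the sets $15$ and $23$, and all sets of weight at least $8$.
Let $\B^-$ consist of the singletons, the set $12$, and all sets of weight at least $5$.  Writing a bar over members of $\B^-$, the vertices of $\Gamma_K$ are
$$
1,\ 2,\ 3,\ 4,\ 5,\ 15,\ 23,\ \bar1,\ \bar2,\ \bar3,\ \bar4,\ \overline{12}.
$$
Its nonedges form the $9$-cycle $(1,\bar1,\bar2,2,3,\bar3,\bar4,4,5)$, the triangle $(15,23,\overline{12})$, and the nine pairs joining
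$$
\overline{12}\text{ to }1,2,\bar4;\qquad 15\text{ to }\bar1,3,4;\qquad 23\text{ to }\bar2,\bar3,5 .
$$
The minimal sets of weight at least $8$ are $45$, $135$, and $235$, and none is covered by pairwise adjacent unbarred vertices.
The minimal sets of weight at least $5$ are $5$, $34$, and $124$, and none is covered by pairwise adjacent barred vertices.  So $\Gamma_K$ is flag.

This is the graph of the flag $3$-sphere $\Delta_{12,33}$ of Venturello~\cite{Ven}, so the two complexes are isomorphic.
Venturello showed that it is not a suspension and that each of its edges lies in an induced $4$-cycle.
When an edge $\{p,q\}$ of a flag complex is subdivided by a vertex $v$, the new edge $\{p,v\}$ lies in no induced $4$-cycle.
Hence $P$ is not combinatorially a $2$-truncated cube, and in particular not a flag nestohedron.  Its $\gamma$-vector is $(1,4,1)$.
\end{example}

\subsection{Simplicial arrangements}

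\begin{corollary}
\label{cor:arrangements}
The sphere cut out by any essential real simplicial hyperplane arrangement is $\gamma$-nonnegative.
Equivalently, Gal's conjecture holds for all simple zonotopes.
\end{corollary}

\begin{proof}
If the hyperplanes are $\ker\ell_1,\dots,\ker\ell_p$, then $|\ell_1|+\dots+|\ell_p|$ is the support function of a simple zonotope whose normal fan
is the fan of the arrangement.  It is null by Lemma~\ref{lem:null}.
\end{proof}

\subsection{Quotientopes}

For $1\le i<j\le n$ and $U\subseteq\{i+1,\dots,j-1\}$, the \emph{shard} $(i,j,U)$ is the cone where $x_i=x_j$, and where for $i<k<j$ one has $x_k\ge x_i$ if $k\in U$
and $x_k\le x_i$ if $k\notin U$.  Its \emph{length} is $j-i$.  Its \emph{subshards} are the shards $(i',j',U\cap\{i'+1,\dots,j'-1\})$ with $i\le i'<j'\le j$.
A set $\mathcal S$ of shards that is closed under taking subshards is the same thing as a lattice congruence of the weak order.
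The union of $\mathcal S$ is the union of the walls of a complete fan~\cite{Rea}, and this is the normal fan of a generalized permutohedron
called a \emph{quotientope}~\cite{PS}.  The vertex posets of a simple quotientope need not be hourglasses.

\begin{corollary}
\label{cor:quotientopes}
Every simple quotientope of dimension $n-1$ in $\R^n$ has a nonnegative $\gamma$-vector.
\end{corollary}

\begin{proof}
For $\alpha=(i,j,U)\in\mathcal S$, put $m_{i+1}=x_i$.  For $i<k<j$, put $m_{k+1}=\min(m_k,x_k)$ if $k\in U$, and $m_{k+1}=\max(m_k,x_k)$ otherwise.
Let $u_\alpha=m_j-x_j$, a function on $\R^n/\R e_{[n]}$.

The functions $u_\alpha$ and $|u_\alpha|$ are linear near $x$ unless $m_k(x)=x_k$ for some $k$ with $i<k\le j$.  In that case let $l$ be the largest index with $i\le l<k$ and $x_l=x_k$.
Descending from $p=k-1$ to $p=l+1$, one finds that $m_p(x)=x_k$, and that $x_p>x_k$ if $p\in U$ and $x_p<x_k$ otherwise.  So $x$ lies on a subshard of $\alpha$.
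Therefore $u_\alpha$ and $|u_\alpha|$ are linear on each normal cone.

If $\alpha$ has length one, then $u_\alpha$ is linear.  Otherwise $u_\alpha-(x_{j-1}-x_j)$ equals $\min(u_{\alpha'},0)$ or $\max(u_{\alpha'},0)$, where
$\alpha'$ is the subshard from $i$ to $j-1$.  By Lemma~\ref{lem:null} and induction, every $|u_\alpha|$ is null.

A generic point of a wall lies on exactly one shard $\alpha=(i,j,U)$, and $\alpha\in\mathcal S$.  Near this point $|u_\alpha|=|x_i-x_j|$, and every other $|u_\beta|$
is linear unless $\beta$ is longer than $\alpha$.  So for small $\epsilon>0$ the null function $\sum_{\alpha\in\mathcal S}\epsilon^{\,\mathrm{length}(\alpha)}|u_\alpha|$
is strictly convex across every wall.  Theorem~\ref{th:criterion} applies.
\end{proof}

\begin{remark}
Theorem~\ref{th:criterion} also covers all $2$-truncated cubes.  For the cube, every element of $A_1$ is null by Lemma~\ref{lem:null}.
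This persists when an edge $\{p,q\}$ is subdivided by the ray $n_p+n_q$.  Indeed, old null functions remain null, and together with
$\min(y_p,y_q)$ they span the new space $A_1$.
\end{remark}

\section{Questions}
\label{sec:questions}

The hourglass hypothesis was used to find one continuous function $\mu$ that picks out a waist of every vertex poset.
Setting $\mu$ free as an extra coordinate is what produces the ambient polytope.  A general tree-poset may branch at several places that cannot be
absorbed into one waist, and then this construction is not available.

\begin{question}
Does Gal's conjecture hold for all flag simple generalized permutohedra?
\end{question}

By Theorem~\ref{th:singer}, it would be enough to prove the Singer conjecture for the right-angled Coxeter groups of these polytopes,
since their faces are again flag simple generalized permutohedra.

For the polytopes of Theorem~\ref{th:hourglass}, the $h$-polynomial counts descents of the vertex posets \cite[Theorem~4.2]{PRW}.
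The numbers $\gamma_k$, however, appear here only as coefficients in a Boij--S\"oderberg decomposition.

\begin{question}
Is there a set of vertex posets whose descent generating function is the $\gamma$-polynomial, defined by a combinatorial rule as in the chordal case?
\end{question}

\end{document}
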